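\documentclass[11pt]{amsart}
\usepackage[cm]{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The insulated conductivity problem, \\ optimal gradient estimates for the $p$-Laplacian \\ and a two-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the electric field between two insulating unit balls in $\mathbb{R}^n$, separated by a gap of width $2\ve$, when the potential solves the $p$-Laplace equation. For $n\ge3$ the optimal blow-up rate was known only in the linear case $p=2$. We determine it for all $n\ge 3$ and all $1<p<\infty$. The rate is $\ve^{-(1-\gamma^*)/2}$, where $\gamma^*$ is the eigenvalue of a first order ordinary differential equation. In dimension three it is $\ve^{-1/(p+\sqrt p)}$. The main tool is a maximum principle for a function of two points.
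\end{abstract}

\maketitle

\section{Introduction}

Our setting is as follows. Fix $n\ge 3$ and $1<p<\infty$. For $0<\ve<1/4$ let $B^\pm\subset\mathbb{R}^n$ be the closed unit balls with centers $(0,\dots,0,\pm(1+\ve))$. Let $\Omega$ be a bounded $C^{1,\alpha}$ domain which contains their convex hull, with $\partial\Omega$ at distance at least $d_0>0$ from the balls. Put $\Omega'=\Omega\setminus(B^+\cup B^-)$. Given $\varphi\in C^{1,\alpha}(\partial\Omega)$, let $u\in W^{1,p}(\Omega')$ be the weak solution of the \emph{insulated conductivity problem}
\begin{equation}\label{main}
\left\{\begin{aligned}
\dv(|\nabla u|^{p-2}\nabla u)&=0 &&\text{in }\Omega',\\
\partial_\nu u&=0&&\text{on }\partial B^+\cup\partial B^-,\\
u&=\varphi&&\text{on }\partial\Omega .
\end{aligned}\right.
\end{equation}
Here $u$ is the electric potential in a medium obeying a power law, and $p=2$ is Ohm's law. Writing $x'=(x_1,\dots,x_{n-1})$, one asks for the largest $\gamma$ such that
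\begin{equation}\label{est}
|\nabla u|(x)\le\frac{C\|\varphi\|_{C^{1,\alpha}(\partial\Omega)}}{(\ve+|x'|^2)^{(1-\gamma)/2}},\quad\text{for }x\in\Omega',
\end{equation}
with $C$ independent of $\ve$.

For $p=2$ the answer is known. Bao-Li-Yin \cite{BLY} obtained (\ref{est}) with $\gamma=0$, and Li-Yang \cite{LY} with some $\gamma>0$. Weinkove \cite{W} used the maximum principle to give explicit values of $\gamma$ for $n\ge4$. Dong-Li-Yang \cite{DLY} then showed that the optimal exponent is the positive root of
\begin{equation}\label{lin}
\gamma^2+(n-1)\gamma-(n-2)=0,
\end{equation}
which for $n=3$ had been found by Yun \cite{Y} on the segment joining the balls. See \cite{DLY2,LZ} for strictly convex inclusions, and Chen \cite{C} for a recent proof of the optimal estimate by the maximum principle. The arguments of \cite{DLY,C} expand in spherical harmonics and so depend on linearity.

For $p\ne2$, Dong-Yang-Zhu \cite{DYZ} proved (\ref{est}) for some non-explicit $\gamma>0$. They obtained every $\gamma<1-n/(p-1)$ when $p>n+1$, and explicit exponents for large $n$. They also found the critical exponent of the two dimensional problem. The optimal exponent for $n\ge3$ has remained open; see Chen-Zhao \cite{CZ} and the survey \cite{DY}.

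We settle this question. Let $\gamma^*=\gamma^*(n,p)$ be the unique $\gamma\in(0,1)$ for which
\begin{equation}\label{ode}
\big((p-1)\cos^2\psi+\sin^2\psi\big)\psi'=(p-1)\gamma+(n+1-p)\sin^2\psi-(n-3)\tan\theta\,\sin\psi\cos\psi
\end{equation}
has a solution $\psi(\theta)$ in $C^1[0,\pi/2]$ with $\psi(0)=0$ and $\psi(\pi/2)=\pi/2$ (see Lemma \ref{exist}).

\begin{theorem}\label{upper}
Let $n\ge3$ and $1<p<\infty$, and let $u$ solve (\ref{main}). Then (\ref{est}) holds with $\gamma=\gamma^*(n,p)$, for a constant $C$ depending only on $n$, $p$, $\alpha$, $\Omega$ and $d_0$.
\end{theorem}

No larger exponent is possible.

\begin{theorem}\label{lower}
Let $n\ge3$, $1<p<\infty$, $\Omega=\{|x|<5\}$ and $\varphi=x_1$. There is $c=c(n,p)>0$ such that
$$\|\nabla u\|_{L^\infty(\Omega')}\ge c\,\ve^{-(1-\gamma^*)/2},\quad\text{for }0<\ve<c.$$
\end{theorem}

For $p=2$, the number $\gamma^*$ is the root of (\ref{lin}) and we recover the theorem of \cite{DLY}. For every other $p$, both theorems are new. We always have $\gamma^*>1-2/(p-1)$, so the exponent $1-n/(p-1)$ is never optimal for $n\ge 3$. We know no closed formula when $n\ge4$ and $p\neq2$, but in dimension three
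\begin{equation}\label{three}
\gamma^*(3,p)=1-\frac{2}{p+\sqrt p},
\end{equation}
so that the field blows up like $\ve^{-1/(p+\sqrt p)}$. Some values for $n=3$ are:

\medskip
\renewcommand{\arraystretch}{1.2}
\centerline{\begin{tabular}{c|c|c}
$p$&$\gamma^*$&approx.\\ \hline
$3/2$&$\frac43\sqrt6-3$&0.266\\
2&$\sqrt2-1$&0.414\\
3&$1/\sqrt3$&0.577\\
4&$2/3$&0.667\\
9&$5/6$&0.833
\end{tabular}}
\medskip

Let us outline the method. In the gap, $u$ is close to a solution $v$ of
\begin{equation}\label{red}
\dv(|x|^2|\nabla v|^{p-2}\nabla v)=0\quad\text{in }\mathbb{R}^{n-1}.
\end{equation}
Such a reduction was used in \cite{DLY,DLY2} for $p=2$, and was proposed for general $p$ in \cite{CZ}. Equation (\ref{ode}) describes an odd solution of (\ref{red}) which is homogeneous of degree $\gamma^*$, in the spirit of the separable $p$-harmonic functions of Aronsson \cite{A}. The difficulty is to show that no solution is more singular at the origin than this one.

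For $n=3$ we count critical points, a classical device in the plane (cf.\ \cite{Al}). For $n\ge4$ we apply the maximum principle to the quantity
$$v(x)-v(\tilde x)-M\Phi(x,\tilde x).$$
Two-point arguments of this type are due to Ishii-Lions \cite{IL} and, in sharp form, to Andrews-Clutterbuck \cite{AC}; see also \cite{AX}. When $|x|=|\tilde x|$ the homogeneous solution dictates the choice of $\Phi$, and our main task is to extend $\Phi$ to all other pairs. For $p\ge2$ we do this by continuing the solution of (\ref{ode}) to complex $\theta$. For $p<2$ we use a more explicit extension.

Section \ref{sprelim} collects known facts and studies (\ref{ode}). Section \ref{smax} contains the maximum principle, and $\Phi$ is constructed in Section \ref{sbar}. Theorems \ref{upper} and \ref{lower} are proved in Sections \ref{supper} and \ref{slower}.

\section{Preliminaries}\label{sprelim}

We write $C,c,\beta$ for positive constants which may change from line to line and never depend on $\ve$. The gap is bounded by the graphs of $\pm f$, where $f(x')=1+\ve-\sqrt{1-|x'|^2}$. For $r\le1/2$ put
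$$V_r=\{|x'|<r,\ |x_n|<f(x')\},\qquad O(r)=\osc_{V_r}u.$$

\begin{proposition}\label{known} The following hold.
\begin{enumerate}
\item[(i)] $|u|\le\|\varphi\|_{L^\infty}$, and the extrema of $u$ on $\ov{V_r}$ are attained where $|x'|=r$.
\item[(ii)] $|\nabla u|\le C\|\varphi\|_{C^{1,\alpha}(\partial\Omega)}$ on $\Omega'\setminus V_{1/4}$.
\item[(iii)] If $x\in V_{1/4}$ and $\rho=(\ve+|x'|^2)^{1/2}$, then $|\nabla u(x)|$ is at most $C(n,p)\rho^{-1}$ times the oscillation of $u$ on $\{\tilde x\in V_{1/2}:|\tilde x'-x'|<\rho/4\}$.
\end{enumerate}
\end{proposition}

Part (i) is the maximum principle, (ii) follows from \cite{L}, and (iii) is \cite[Theorem 1.1]{DYZ} after a dilation.

Set
$$q=p-1,\qquad m=n-2,\qquad\kappa=m+2-q,$$
and let $D_r\subset\mathbb{R}^{m+1}$ be the open ball of radius $r$ about $0$. A \emph{solution} of (\ref{red}) means a weak solution in the Sobolev space with weight $|x|^2$. This weight is $p$-admissible, so solutions are continuous and satisfy the comparison principle and the Harnack inequality \cite{HKM}. Away from the origin they satisfy interior $C^{1,\beta}$ estimates \cite{T}, and they are smooth where $\nabla v\ne0$. With $t=\log|x|$, regard $\mathbb{R}^{m+1}\setminus\{0\}$ as the cylinder $\mathbb{R}\times S^m$. In the product metric, where $\nabla v\ne0$, equation (\ref{red}) reads
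\begin{equation}\label{L}
\mathcal{L}v:=\Delta v+(q-1)\frac{\nabla^2v(\nabla v,\nabla v)}{|\nabla v|^2}+\kappa v_t=0.
\end{equation}

We turn to (\ref{ode}). Given $\gamma$, define
$$b=q\gamma+\kappa=m+2-q(1-\gamma),\qquad k=b/m.$$

\begin{lemma}\label{exist}
There is exactly one $\gamma\in(0,1)$ for which (\ref{ode}) has a $C^1$ solution with $\psi(0)=0$ and $\psi(\pi/2)=\pi/2$. This solution is analytic, and $0<\psi<\pi/2$ on $(0,\pi/2)$. Moreover $\psi'(0)=\gamma$ and $\psi'(\pi/2)=k>1$.
\end{lemma}

\begin{proof}
Any such solution has $\psi'(\pi/2)=b-(m-1)\psi'(\pi/2)$, that is, $\psi'(\pi/2)=k$. If $\gamma_1<\gamma_2$ both had solutions, then the second solution would lie above the first on $(0,\pi/2)$ by comparison. The slopes at $\pi/2$ forbid this, so $\gamma$ is unique.

By the Briot-Bouquet theorem \cite{H}, each $\gamma\in[0,1]$ gives a unique solution $\psi_\gamma$ which is analytic at $\pi/2$ with value $\pi/2$. It extends to $[0,\pi/2]$ and depends continuously on $\gamma$. For $\gamma=0$ the zero function solves (\ref{ode}), so $\psi_0(0)>0$. Next, $\delta=\theta-\psi$ satisfies
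\begin{equation}\label{delta}
(q\cos^2\psi+\sin^2\psi)\delta'=q(1-\gamma)\cos^2\psi+(m-b)\sin^2\psi+(m-1)\frac{\sin\psi\sin\delta}{\cos\theta}.
\end{equation}
For $\gamma=1$ we have $b=m+2$. Then $\delta>0$ near $\pi/2$, and (\ref{delta}) shows that $\delta$ stays positive as $\theta$ decreases to $0$. Thus $\psi_1(0)<0$, and so $\psi_\gamma(0)=0$ for some $\gamma\in(0,1)$.

For this $\gamma$, if $b\le m$ then (\ref{delta}) makes $\delta$ increase from $\delta(0)=0$, which contradicts $\delta(\pi/2)=0$. Hence $k>1$. Finally, $\psi'=\gamma>0$ where $\psi=0$ and $\psi'=b>0$ where $\psi=\pi/2$ and $\theta<\pi/2$. This gives $0<\psi<\pi/2$.
\end{proof}

From now on $\gamma=\gamma^*$. The inequality $k>1$ says that $\gamma>1-2/q$. Let $\omega$ be the odd function with $\omega'/\omega=\gamma\cot\psi$ and $\omega'(0)=1$, and put
$$w=|x|^\gamma\omega(\theta),\qquad\text{where }\sin\theta=x_1/|x|.$$
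Away from $0$, the function $w$ is smooth with nonzero gradient, and (\ref{ode}) is the equation $\mathcal{L}w=0$. Its energy in $D_r$ is a multiple of $r^{b+\gamma}$, and $\int_{\partial D_r}|x|^2|\nabla w|^{q}$ is a multiple of $r^b$. Hence $w$ solves (\ref{red}) across the origin.

When $m=1$ the variables in (\ref{ode}) separate. With $A^2=q\gamma$ and $B^2=b$, the boundary conditions become
$$\frac\pi2=\int_0^{\pi/2}\frac{q\cos^2\psi+\sin^2\psi}{A^2\cos^2\psi+B^2\sin^2\psi}\,d\psi=\frac\pi2\cdot\frac{q/A+1/B}{A+B}.$$
The value (\ref{three}) gives $B^2=1+2/\sqrt p$ and $A=(\sqrt p-1)B$, which satisfy this. This proves (\ref{three}).

We will need finer information on
$$y=\frac{\tan\theta}{\tan\psi},\qquad Z=\tan^2\psi=\frac{\tan^2\theta}{y^2}.$$
By the symmetries of (\ref{ode}), $y$ is a positive analytic function of $\sigma=\sin^2\theta\in[0,1]$. It equals $1/\gamma$ at $\sigma=0$ and $k$ at $\sigma=1$. Put $E(y)=y-\gamma-m(y-k)$, and note that $E>0$ for $y\le k$. Then (\ref{ode}) gives $\psi'=\gamma+EZ/(q+Z)$ and
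\begin{equation}\label{g}
\tan\theta\,\frac{y'}{y}=\frac{2\sigma y_\sigma}{y}=g(y,Z):=1-\gamma y+my(y-k)Z+(q-1)yE(y)\frac{Z}{q+Z}.
\end{equation}

\begin{lemma}\label{mono}
If $q\le1$ then $y$ is nonincreasing. If $q=1$ it is constant. If $q>1$ then $y_\sigma>0$ on $[0,1]$.
\end{lemma}

\begin{proof}
Fix $y_0>0$. If $E(y_0)\ge0$ then $g(y_0,\cdot)$ is concave for $q\ge1$ and convex for $q\le1$. If $E(y_0)<0$ then $g_Z\ge y_0(y_0-\gamma)>0$ for $Z\ge0$. So as $Z$ increases from $0$, the function $g(y_0,\cdot)$ cannot show the signs $(+,-,+)$ if $q\ge1$, nor the signs $(-,+,-)$ if $q\le1$.

Let $y_0\notin\{1/\gamma,k\}$ be a regular value of $y$, and suppose that $y$ crosses $y_0$ downward. Either there is an earlier upward crossing, or $y_0<1/\gamma$ and $g(y_0,0)>0$. Either there is a later upward crossing, or $y_0>k$ and $g(y_0,Z)>0$ for large $Z$. Thus $(+,-,+)$ occurs. In the same way an upward crossing produces $(-,+,-)$. This proves the monotonicity in all cases.

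Now let $q>1$. Then $y\le k$, so $g(y_0,\cdot)$ is strictly concave for each value $y_0$ of $y$, and $y$ is not constant. Suppose $y-y_0$ vanishes to order at least two at $\sigma_0$, and compare the lowest order terms in (\ref{g}). If $\sigma_0<1$, we find that $g(y_0,\cdot)$ has a multiple zero with positive values just to its right. This contradicts concavity. If $\sigma_0=1$, we find that $g(k,Z)$ tends to $0$ from above as $Z\to\infty$. But $g(k,\cdot)$ is increasing.
\end{proof}

For $q=1$ the lemma gives $\gamma k=1$, which is (\ref{lin}).

\section{A two-point maximum principle}\label{smax}

The next result is the heart of the paper.

\begin{proposition}\label{key}
To each solution $v$ of (\ref{red}) near $\ov{D_r}$ one can assign a number $M(v,r)\ge0$, with $M(0,r)=0$, so that for $C=C(n,p)$:
\begin{enumerate}
\item[(a)] $M(v,s)\le M(v,r)$ for $0<s\le r$;
\item[(b)] $\osc_{D_r}v\le Cr^\gamma M(v,r)$;
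\item[(c)] $M(v_1,r)\le M(v_2,r)+Cr^{-\gamma}\big(\osc_{D_r}(v_1-v_2)+r\sup_{D_r\setminus D_{r/2}}|\nabla(v_1-v_2)|\big)$.
\end{enumerate}
\end{proposition}

Together with the interior gradient estimate on annuli, this shows that every solution in $D_r$ satisfies
\begin{equation}\label{decay}
\osc_{D_s}v\le C(s/r)^\gamma\osc_{D_r}v,\quad\text{for }0<s\le r.
\end{equation}

\begin{proof}[Proof of Proposition \ref{key} for $n=3$]
Regard $\theta$ as the angle on $S^1$. Since $\psi'>0$, the curve $(\omega',\gamma\omega)$, whose polar angle is $\psi$, is a smooth star-shaped loop. It is therefore $\{H=1\}$ for a Lipschitz function $H$, homogeneous of degree one and positive away from $0$. Put
$$\lambda=|x|^{-\gamma}H(v_\theta,v_t),\qquad M(v,r)=\max_{|x|=r}\lambda.$$
Then (b) and (c) are clear.

If (a) fails, $\lambda$ takes an interval of values greater than $M(v,r)$. Choose such a value $\lambda_0=\lambda(x_0)$ whose level set has empty interior. After rotating $w$, the function $h=\lambda_0w-v$ has a critical point at $x_0$, and it is not constant near $x_0$. There $\nabla v\neq0$, so $h$ solves a linear elliptic equation with smooth coefficients and no term of order zero. In the plane, a nonconstant solution of such an equation has only isolated critical points, all of negative index \cite{HW}. On $\partial D_r$, the field $\lambda_0\nabla w-s\nabla v$ is nonzero for $0\le s\le1$, and the direction of $\nabla w$ makes the angle $\pm(\psi-\theta)$ with a fixed axis. Hence $\nabla h$ has winding number zero on $\partial D_r$.

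To deal with the origin, minimize $\int(\delta+|x|^2)(\delta+|\nabla\cdot|^2)^{p/2}$ on a slightly larger disc, once with the boundary values of $\lambda_0w$ and once with those of $v$. As $\delta\to0$ the minimizers converge to $\lambda_0w$ and $v$, by uniqueness of the limiting minimizers. The convergence is in $C^1$ locally away from $0$, by \cite{T}. Their difference solves a linear equation of the above kind in the whole disc. For small $\delta$ its gradient has winding number zero on $\partial D_r$, so it has no critical point in $D_r$. But it must have one near $x_0$, a contradiction.
\end{proof}

For the rest of this section and the next, $m\ge2$. Given $x,\tilde x\ne0$, put $t=\log|x|$ and $\tilde t=\log|\tilde x|$, let $2\theta$ be the angle between the two points, and set
$$\tau=\frac{t-\tilde t}2,\qquad z=\theta+i\tau,\qquad\Phi(x,\tilde x)=\exp\Big(\gamma\frac{t+\tilde t}2+G(z)\Big).$$
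Here $G$ is a real function on $\{|\theta|<\pi/2\}\setminus\{0\}$, even in $\theta$ and in $\tau$. We require $G$ to be $C^1$, and smooth up to the curve $|\sin z|=1$ from either side. Second derivatives on this curve are taken from one side. Define a complex angle $\psi=\psi_1+i\psi_2$ by
$$G_\theta-iG_\tau=\gamma\cot\psi.$$
Write $D^2G(V)$ for the second derivative of $G$ along $V\in\mathbb{C}$, and put
\begin{equation}\label{P}
\begin{split}
\mathcal{P}[G]={}&q\gamma+\kappa\re\sin^2\psi+\frac1\gamma\big(qD^2G(\sin\psi\cos\psi)+D^2G(\sin^2\psi)\big)\\
&+(m-1)\frac{\sin2\psi_1}{2\sin2\theta}(\cosh2\psi_2\cos2\theta-1),
\end{split}
\end{equation}
extended to $\theta=0$ by continuity. We call $G$ a \emph{barrier} if the following hold for $\theta,\tau\ge0$.
\begin{enumerate}
\item[(B1)] $G_\theta>0$ for $\theta>0$, the angle $\psi$ is finite, and $\mathcal{P}[G]\le0$.
\item[(B2)] $e^G=\omega(\theta)$ for $\tau=0$. Moreover $e^G\to0$ as $z\to0$, and $e^{G-\gamma\tau}\ge c\min(1,|z|)$.
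\item[(B3)] As $\tau\to\infty$, uniformly in $\theta$, either $G-\gamma\tau\to\infty$ or
$$G-\gamma\tau=c_0-c\,e^{-2\mu\tau}(\Theta(2\theta)+o(1)).$$
In the latter case, either $q>3$, $\mu=\frac{q-3}{q-1}$ and $\Theta(\delta)=\cos\mu\delta$, or else $\mu=1$ and $\Theta(\delta)=\cos\delta+c_1$ with $0<c_1<1$.
\end{enumerate}
We show in Section \ref{sbar} that a barrier exists. Condition (B3) is used to keep maximum points away from the origin, through the following lemma.

\begin{lemma}\label{origin}
Let $\mu,\Theta$ be as in (B3), and let $\delta$ be the angle between $x$ and a fixed direction. No solution of (\ref{red}) satisfies $v(x)-v(0)\ge c|x|^\mu(\Theta(\delta)+o(1))$ as $x\to0$.
\end{lemma}

\begin{proof}
Let $W=|x|^\mu\Theta(\delta)$. In the first case $(q-1)\mu+\kappa=m-1$, which gives
$$\mathcal{L}W=(m-1)\mu|x|^\mu\,\frac{\sin(1-\mu)\delta}{\sin\delta}.$$
In the second case $W$ is convex on $\mathbb{R}^{m+1}$, and $\mathcal{L}W\ge\min(1,q)mc_1|x|+2W$. In both cases $\mathcal{L}W\ge c|x|^\mu$ where $\Theta>0$.

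Suppose that $v$ exists. The Harnack inequality for $v-v(0)+Cr^\mu$ on $D_{2r}$ gives $v-v(0)\le C|x|^\mu$. Since $v$ has no strict local minimum, $\Theta(\pi)\le0$. For small $\eta>0$, the function $W_\eta=|x|^{\mu-\eta}(\Theta-\eta)$ has nonzero gradient and satisfies $\mathcal{L}W_\eta>0$ in the cone $\{\Theta>\eta\}$. Near the origin we have $v\ge v(0)$ on the closure of this cone, with strict inequality for $x\ne0$. Comparison in a truncated cone gives $v-v(0)\ge cW_\eta$, contradicting the upper bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} for $n\ge4$]
Fix a barrier $G$ and define
$$M(v,r)=\sup\Big\{\frac{v(x)-v(\tilde x)}{\Phi(x,\tilde x)}:\ \max(|x|,|\tilde x|)=r\Big\},$$
over the pairs for which $\Phi$ is defined. For these pairs (B2) gives $\Phi\ge cr^{\gamma-1}|x-\tilde x|$, and $\Phi\le Cr^\gamma$ when $|x|=|\tilde x|$. This yields (c) and, by the maximum principle, (b).

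Suppose that (a) fails. Since $v$ is bounded, there are $M'>M(v,r)$ and $a<1$ close to $1$ such that
$$Q=v(x)-v(\tilde x)-M'\Phi^a$$
has a positive supremum $Q^*$ on $\ov{D_r}\times\ov{D_r}$, strictly greater than its supremum over pairs with a point on $\partial D_r$. By continuity of $v$, the value $Q^*$ is not approached as $x-\tilde x\to0$.

We claim that $Q^*$ is not approached as $\tilde x\to0$ either. (The case $x\to0$ follows on replacing $v$ by $-v$.) Otherwise the second alternative in (B3) holds, and $Q^*=v(x)-v(0)-M'(e^{c_0}|x|^\gamma)^a$ for some $x\ne0$. The inequality $Q(x,\tilde x)\le Q^*$ then reads $v(\tilde x)-v(0)\ge c|\tilde x|^\mu(\Theta(2\theta)+o(1))$. Lemma \ref{origin} rules this out.

Next we exclude $\theta=\pi/2$. Take a smooth nondecreasing $\chi$ which is $0$ on $[0,\pi/8]$ and $1$ on $[\pi/4,\pi/2]$. For small $\eta>0$, define $G_\eta$ and $Q_\eta$ by replacing $\theta$ with $\theta-\eta\chi(\theta)$ in $G$. Then $Q_\eta\ge Q$. Also $Q_\eta(x,\tilde x)$ differs by $o(1)$ from the value of $Q$ at the pair obtained by rotating $\tilde x$ toward $x$ through the angle $2\eta\chi$. So $Q_\eta$ attains its maximum at a pair of distinct nonzero interior points, lying in a compact set of such pairs independent of $\eta$. At this pair $\theta<\pi/2$, because $v$ is $C^1$ and $\partial_\theta G_\eta>0$ at $\theta=\pi/2$. Since $(\cosh2\psi_2\cos2\theta-1)/\sin2\theta$ decreases in $\theta$, we have $\mathcal{P}[G_\eta]\le0$ outside $\pi/8\le\theta\le\pi/4$. Hence at the maximum
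\begin{equation}\label{Peta}
\mathcal{P}[G_\eta]\le C\eta.
\end{equation}

We now compute there, with $\psi$ and $\Phi$ those of $G_\eta$. The two points lie on a flat totally geodesic cylinder $\mathbb{R}\times S^1$. On it use the coordinates $\zeta=\theta_1+it$ near $x$ and $\tilde\zeta=\theta_2-i\tilde t$ near $\tilde x$, where $\theta_1$ and $\theta_2$ increase away from the other point. Then $z=(\zeta+\tilde\zeta)/2$, and
$$d\log\Phi=\frac\gamma2\re\Big(\frac{d\zeta}A+\frac{d\tilde\zeta}{\tilde A}\Big),\qquad A=e^{i\psi}\sin\psi,\quad\tilde A=e^{-i\psi}\sin\psi.$$
So $\nabla v(x)$ and $\nabla v(\tilde x)$ are nonzero and parallel to $A$ and $\tilde A$, and (\ref{L}) holds at both points. With $\Lambda=aM'\Phi^a$, we also get
$$|A|^2v_t(x)-|\tilde A|^2v_t(\tilde x)=\tfrac12\gamma\Lambda\im(A-\tilde A)=\gamma\Lambda\re\sin^2\psi.$$
Move the two points along geodesics with the following pairs of velocities.
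\begin{itemize}
\item $(A,\tilde A)$. Then $\dot z=\sin\psi\cos\psi$, and $\log\Phi$ has derivative $\gamma$.
\item $(-iA,i\tilde A)$. Then $\dot z=\sin^2\psi$, and $\log\Phi$ has derivative $0$.
\item $(|A|e_j,|\tilde A|e_j)$, where $e_1,\dots,e_{m-1}$ are orthonormal, tangent to $S^m$ and normal to $S^1$. Then $\dot z=0$ and
$$\ddot\theta=\frac{(|A|^2+|\tilde A|^2)\cos2\theta-2|A||\tilde A|}{2\sin2\theta}=|\sin\psi|^2\,\frac{\cosh2\psi_2\cos2\theta-1}{\sin2\theta}.$$
Here $\partial_\theta G_\eta=\gamma\sin2\psi_1/(2|\sin\psi|^2)$.
\end{itemize}
Each of these second derivatives of $Q_\eta$ is nonpositive. This remains true on the curve where $D^2G_\eta$ may jump, since a quadratic form which is nonpositive on a half-space is nonpositive. Add the inequalities, giving the first one the weight $q$. By (\ref{L}), the terms in $v$ sum to $-\kappa\gamma\Lambda\re\sin^2\psi$. Dividing by $\gamma\Lambda$, we obtain
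$$\mathcal{P}[G_\eta]\ge q\gamma(1-a).$$
The same holds at $\theta=0$, where the second derivatives of $\Phi$ are the limits of those above. For small $\eta$ this contradicts (\ref{Peta}).
\end{proof}

\section{Construction of the barrier}\label{sbar}

We first treat $p\ge2$, where we take $G=\log|\omega(z)|$. Let $\mathcal{S}=\{0<\theta<\pi/2,\ \tau>0\}$. This half-strip is mapped onto the first quadrant by $\tan z$, and onto the upper half-plane by $\sigma=\sin^2z$.

\begin{lemma}\label{cont}
If $q\ge1$, the solution $\psi$ of (\ref{ode}) extends to a holomorphic map $\mathcal{S}\to\mathcal{S}$. It is analytic and purely imaginary on the side $\theta=0$.
\end{lemma}

\begin{proof}
If $q=1$ then $\tan\psi=\gamma\tan z$. So let $q>1$, and recall that then $1/\gamma<k$. It suffices to continue $y$ to $\mathcal{S}$ with
\begin{equation}\label{arg}
0<\arg y<\arg\tan z,
\end{equation}
since $\tan\psi=\tan z/y$ then lies in the first quadrant.

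\emph{Step 1: the side $\theta=0$.} Here $\psi=i\psi_2$, and (\ref{ode}) is a real equation for $\psi_2(\tau)$ with bounded right side. It has a global solution, which is positive for $\tau>0$. Thus $y=\tanh\tau/\tanh\psi_2$ and $-1<Z<0$. By concavity and $g(y,0)>0$,
\begin{equation}\label{gZ}
g_Z>0\quad\text{whenever}\quad g(y,Z)=0,\quad0<y<1/\gamma,\quad-q<Z<0.
\end{equation}
By Lemma \ref{mono}, $g<0$ along the solution for small $\tau>0$. At a first zero of $g$, the variable $Z$ would be strictly decreasing in $\tau$, and by (\ref{gZ}) so would $g$. This is impossible, so $y_\sigma>0$ for all $\sigma\le1$. As $\tau\to\infty$, $y$ decreases to some $y_\infty\in[1,1/\gamma)$, and $g(y_\infty,-y_\infty^{-2})=0$.

\emph{Step 2: large $\tau$.} The equation for $y$ is $y'=R$, where $R=g(y,\zeta^2)/\zeta$ and $\zeta=\tan z/y$. The function $R$ is holomorphic near $(y,\tan z)=(y_\infty,i)$ and vanishes there. Solving along horizontal segments, we extend $y$ to the part of $\mathcal{S}$ with $\tau\ge\tau_1$, for some large $\tau_1$, and $y\to y_\infty$ uniformly. For real $y$, the function $R$ is imaginary when $\zeta$ is imaginary, and by (\ref{gZ}) its $\zeta$-derivative is close to a positive number. So at any point of this region where $y$ is real, $\partial_\tau\im y=\re R>0$. Hence (\ref{arg}) propagates upward along vertical lines from $\tau=\tau_1$, its second inequality being automatic.

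\emph{Step 3: exhaustion.} For $0<\eta<\pi/2$ put
$$\mathcal{S}_\eta=\{z\in\mathcal{S}:-\arg\cos z\le\eta\}=\{z\in\mathcal{S}:\tan\theta\tanh\tau\le\tan\eta\}.$$
Call $\eta$ \emph{good} if $y$ extends holomorphically to a neighborhood of $\mathcal{S}_\eta$ and satisfies (\ref{arg}) on $\mathcal{S}_\eta$. We know that $y_\sigma>0$ for $\sigma\le1$ and that $\psi'>0$ on $[0,\pi/2]$. So (\ref{arg}) holds in $\mathcal{S}$ near each point of the left and bottom sides, including the corners. By compactness and Step 2, small $\eta$ are good and the good $\eta$ form an open set.

Suppose that their supremum $\eta$ is less than $\pi/2$, and let $z_0\in\mathcal{S}$ lie on the curve $-\arg\cos z=\eta$. As we approach $z_0$, (\ref{arg}) confines $\tan\psi$ to a sector $0<\arg<\pi/2-c$. Thus $\psi$ stays in a compact set on which $q\cos^2\psi+\sin^2\psi\ne0$, and it extends across the curve. We cannot have $\psi(z_0)\in\{0,\pi/2\}$, for then $\psi'(z_0)\ne0$ and the image of a half-disc would not fit in the corner of $\mathcal{S}$. As $\eta$ is not good, equality holds in (\ref{arg}) at some such $z_0$. The outer normal there is a positive multiple of $i/\tan z$. So by the Hopf lemma, a holomorphic $H$ with $\im H>0$ inside and $\im H(z_0)=0$ has $H'/\tan z$ real and negative at $z_0$.

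If $\zeta=\tan\psi(z_0)$ is real, take $H=\psi$. But
$$\frac{\psi'}{\tan z}=\frac{(q\gamma+b\zeta^2)\cot z-(m-1)\zeta}{q+\zeta^2}$$
is not real, a contradiction.

If $y=y(z_0)$ is real, take $H=\log y$. Then $g(y,Z)=-cZ$ with $c>0$ and $Z$ not real. So the real polynomial $\Pi(s)=(q+s)(g(y,s)+cs)$, of degree at most two, has a non-real root. The values
$$\Pi(0)=q(1-\gamma y),\qquad\Pi(-q)=-q(q-1)yE(y)$$
do not both vanish, so $\Pi$ is a quadratic of constant sign. They cannot both be positive, since $E>0$ for $y<1/\gamma$. Hence $\Pi<0$. From $\Pi(0)$ and the leading coefficient we get $1/\gamma<y<k$, and also $g(y,s)<0$ for all $s>0$. But by Lemma \ref{mono}, this value of $y$ is attained on $(0,\pi/2)$ with $g>0$. This contradiction shows that every $\eta$ is good.
\end{proof}

\begin{proposition}\label{bar1}
If $q\ge1$ then $G=\log|\omega(z)|$ is a barrier, where $\omega'/\omega=\gamma\cot\psi$.
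\end{proposition}

\begin{proof}
The angle attached to $G$ is the function $\psi$ of Lemma \ref{cont}, so $G_\theta>0$ for $\theta>0$. Since $D^2G(V)=-\gamma\re(\psi'V^2/\sin^2\psi)$, equation (\ref{ode}) gives
$$\frac{\mathcal{P}[G]}{m-1}=\frac12\re(\tan z\sin2\psi)+\frac{\sin2\psi_1}{2\sin2\theta}(\cosh2\psi_2\cos2\theta-1).$$
In $\mathcal{S}$, multiply this by the positive number
$$\frac{\sin2\theta\,(\cos2\theta+\cosh2\tau)}{2\sin2\psi_1\cos^2\theta\cosh^2\tau\cosh^2\psi_2}.$$
The result factors as
$$(\tanh\psi_2-\tan\theta\tanh\tau\cot\psi_1)(\tanh\psi_2+\tan\theta\tanh\tau\tan\psi_1).$$
So $\mathcal{P}[G]\le0$ provided that $\arg\cos\psi-\arg\cos z\ge0$. This function is bounded and harmonic in $\mathcal{S}$. It vanishes on the left and bottom sides. On the right side its lower limit is nonnegative, since there $\arg\cos z\to-\pi/2$. The maximum principle gives (B1).

On $\theta=0$ we have $G_\tau-\gamma=\gamma(\coth\psi_2-1)\ge2\gamma e^{-2\psi_2}$. With $G_\theta\ge0$ and $\omega(z)\sim z$, this gives (B2). It also gives the first alternative in (B3), unless $\int^\infty e^{-2\psi_2}d\tau<\infty$ on $\theta=0$. In that case $q>1$ and $y_\infty=1$, and (\ref{ode}) gives
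$$\psi'=\mu+O(e^{-2\psi_2}+e^{-2\tau}),\qquad\mu=\frac{m-1-\kappa}{q-1}=\frac{q-3}{q-1}.$$
Hence $\psi=\mu z+ic_2+o(1)$ uniformly, with $c_2$ real, and $\psi_2\to\infty$ forces $\mu>0$. Integrating
$$(\log\omega+i\gamma z)'=\gamma(\cot\psi+i)=-2i\gamma e^{-2c_2}e^{2i\mu z}(1+o(1))$$
yields the second alternative.
\end{proof}

For $p<2$ we take $G$ to be a function of $s=|\sin z|$. For $s\le1$ let $y(s)$ be the function of Section \ref{sprelim} at $\sigma=s^2$, and put
$$y(s)^2=\frac{k^2s^2}{k^2s^2+1-k^2},\quad\text{for }s\ge1.$$
Define $G$ by $s\,G_s=\gamma y$, normalized so that $e^G=\omega(\theta)$ for $\tau=0$.

\begin{proposition}\label{bar2}
If $q<1$ then this $G$ is a barrier.
\end{proposition}

\begin{proof}
Here $\cot\psi=y\cot z$, and $y>1$. The first two assertions of (B1) and all of (B2) follow at once. Expanding for large $s$ gives (B3) with $\mu=1$ and $c_1=1-k^{-2}$. It remains to show that $\mathcal{P}[G]\le0$, and by continuity we may assume $s\neq1$.

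By Lemma \ref{mono}, the quantities
$$d=y^2-1,\qquad\eta=1-\gamma y,\qquad h=-s\,y_s/y$$
are nonnegative. Write $\xi=\sin^2\psi=X+iY$ and $S=\frac14\sinh^22\psi_2$. We have
$$\sin^2z=\frac{y^2\xi}{1+d\xi},\qquad\cos2\theta=\frac{|1-\xi|-y^2|\xi|}{|1+d\xi|},\qquad\frac{\sin2\psi_1}{\sin2\theta}=\frac{|1+d\xi|}y,$$
$$\frac y\gamma D^2G(V)=-y^2\re\frac{V^2}{\sin^2z}-h\big(\re(V\cot\psi)\big)^2.$$
We also use the elementary relations
$$(|1-\xi|-|\xi|)\cosh2\psi_2=1-2X,\qquad|\xi|\cosh2\psi_2=X+2S,$$
$$\big(\re(\sin\psi\cos\psi)\big)^2=X(1-X)+S,\qquad S\ge Y^2+\max(0,X^2-X).$$
Substituting in (\ref{P}) gives
\begin{equation}\label{yP}
y\,\mathcal{P}[G]=P(X)+(1-q)dY^2-\big((m-1)d+h\big)S-\frac{m-1}2\big(|1+d\xi|-1-dX\big),
\end{equation}
where
$$P(X)=-q(\eta+h)(1-X)-my(y-k)X+(1-q)(d-h)X(1-X).$$
For fixed $s$, the point $\xi$ lies on the circle $|1+d\xi|=y^2|\xi|/s^2$. Let $X_0>0$ be its rightmost point and put $K=1+dX_0$. Then on this circle
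\begin{equation}\label{circle}
Y^2=(X_0-X)\Big(X+\frac{X_0}{2K-1}\Big),\qquad|1+d\xi|\le K,\qquad|1+d\xi|-1-dX\ge\frac{d^2Y^2}{2K}.
\end{equation}

\emph{Case 1: $s<1$.} Here $X_0<1$ is the value of $\xi$ at the real point $z=\arcsin s$. There $\mathcal{P}[G]=0$ by (\ref{ode}), so $P(X_0)=0$. In terms of the nonnegative numbers
$$U=\frac{my(y-k)}{1-X_0},\qquad N=\frac{q(\eta+h)}{X_0},$$
this says that
\begin{equation}\label{UN}
(1-q)(d-h)=U+N,\qquad P(X)=(X_0-X)\big(UX-N(1-X)\big).
\end{equation}
Let $\ell=1-\frac1{2K}$. The affine function $UX-N(1-X)$ is nonpositive at the leftmost point of the circle, so $P(X)\le\ell\,(U-N(1-X_0)/X_0)\,Y^2$. By (\ref{yP}) and (\ref{circle}), it is enough to show that
\begin{equation}\label{T}
\ell\Big(U-N\frac{1-X_0}{X_0}\Big)\le(m-2+q)d+h+\frac{d^2}{4K}.
\end{equation}
Since $U\le(1-q)d$, this holds if $m\ge3$ or $q\ge1/2$. The remaining case is Lemma \ref{last} below.

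We record two consequences of (\ref{UN}):
\begin{equation}\label{two}
qk(k-\gamma)\le k^2-1,\qquad1-\gamma\le k^2-1.
\end{equation}
The first is $q\eta\le(1-q)d$ in the limit $s\to1$. For the second, let $s\to0$ in $U\le d$ to get $m(1-\gamma k)\le1-\gamma^2$. Since $1\le m(k-1)\le2$, we obtain $m(1-\gamma)\le1-\gamma^2+2\gamma\le2\le m(k^2-1)$.

\emph{Case 2: $s>1$.} Now $h=d$, $1<y<k$ and $X_0=k^2s^2+1-k^2>1$. Put $\Delta=k^2-y^2=d(X_0-1)$. From (\ref{yP}),
$$y\,\mathcal{P}[G]\le qy(y-\gamma)(X-1)+my(k-y)X+(1-q)dY^2-mdS.$$
This is nonpositive for $X\le0$. For $0\le X\le1$ it is nonpositive because $dY^2\ge X\Delta$ and $my(k-y)\le(m-1)\Delta$. For $X\ge1$ we use $S\ge Y^2+X^2-X$, $Y^2\ge X(X_0-X)$ and $mk(k-y)\ge\Delta$ to get
$$y\,\mathcal{P}[G]\le qy(y-\gamma)(X-1)-\Delta X+(1-q)dX(X_0-X).$$
The last term is at most $(1-q)\Delta(X-1)+\Delta-d(X-1)$. Hence
$$y\,\mathcal{P}[G]\le(X-1)\big(qy(y-\gamma)-q(k^2-y^2)-(y^2-1)\big).$$
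The second factor is convex in $y^2$, and by (\ref{two}) it is nonpositive at $y=1$ and $y=k$.
\end{proof}

\begin{lemma}\label{last}
Inequality (\ref{T}) holds when $m=2$ and $q<1/2$.
\end{lemma}

\begin{proof}
Here $7/4\le k\le2$ and $q\ge4-2k$. Put $d_1=k^2-1\ge2$. We first bound
$$F=\tfrac12UX_0=\tan^2\theta\,(1-k/y),\qquad\text{where }\sin\theta=s.$$
It is analytic in $s\in[0,1]$, vanishes at $s=0$, and satisfies
$$U=2F+2y(y-k),\qquad(1-X_0)sF_s=2KF-kyX_0h.$$
At its maximum on $[0,1]$ we therefore have $KU=kyh$. Now $KU=U+2Fd\ge2Fy^2$, while (\ref{UN}) and $N\ge qh$ give $h\le(1-q)d-U$. So at the maximum
$$2F(y+k)\le k\big((1-q)d-2y(y-k)\big)\le k(1-q)d_1.$$
Hence $F\le(1-q)d_1/4$ for all $s$. With $\ov U=d_1/2+2y(y-k)\le2d$, it follows that
\begin{equation}\label{bars}
U\le\ov U-q,\qquad K\le\ov K:=1+\frac{dd_1}{2\ov U},\qquad\ov K\ge\frac32.
\end{equation}

By (\ref{UN}), $qd+h=d-U-q\eta-N(1-X_0)$. So (\ref{T}) is equivalent to
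$$(1+\ell)U+q\eta+q(\eta+h)\frac{(1-X_0)(X_0-\ell)}{X_0^2}\le d+\frac{d^2}{4K}.$$
The third term is positive only if $X_0>\ell\ge1/2$. It is then at most $q(1+d)/(4K^2)\le q/4$, because $h\le d$ and $K\ge1+d/2$. Using $\eta\le1$ and (\ref{bars}), it suffices to show that
$$4\ov K(2\ov U-d)-q\ov K\le d^2+2\ov U.$$
Since $d(2-d/\ov U)\le\ov U$, the left side is at most $(8+2d_1)\ov U-4d-3(2-k)$. Writing $y=k+e$ with $e\ge0$, we are left to check that
$$k^2-3k+5-4k(e-e^3)+(2k^2-6)e^2+e^4\ge0.$$
Note that $2k^2>6$ and $e-e^3\le2/5$. For $e\le1/3$ the expression is at least $k^2-\frac{13}3k+5$. For $e\ge1/3$ it is at least $\frac{11}9k^2-\frac{23}5k+\frac{13}3$. Both quadratics have negative discriminant.
\end{proof}

This completes the proof of Proposition \ref{key}.

\section{Proof of Theorem \ref{upper}}\label{supper}

We compare $u$ with a solution of (\ref{red}) at each scale. Let $\ov u(x')=\frac12\int_{-1}^1u(x',sf(x'))\,ds$.

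\begin{lemma}\label{approx}
Let $\sqrt\ve\le r\le1/8$ and $\delta=r+\sqrt\ve/r$. Let $v$ solve (\ref{red}) in $D_r$ with the boundary values of $\ov u$. Then, with $C,\beta$ depending only on $n$ and $p$,
$$\sup_{V_{r/2}}|u(x)-v(x')|\le C\delta^\beta O(2r).$$
\end{lemma}

\begin{proof}
We may assume that $O(2r)=1$. Since $|u-v|\le1$, we may also assume that $\delta$ is small. Proposition \ref{known}(iii) gives $|\nabla u|\le C(\ve+|x'|^2)^{-1/2}$ in $V_r$, and hence $|u-\ov u|\le Cr$. Write
$$\|h\|^p=r^{-\kappa}\int_{D_r}|x'|^2|h|^p,\qquad\mathcal{E}(h)^p=r^{-\kappa}\int_{V_r}|\nabla h|^p.$$
The Caccioppoli inequality gives $\mathcal{E}(u)\le C$. Since $|x'|^2\le2f$ and $|\nabla f|\le Cr$, Jensen's inequality gives
$$\|\nabla v\|\le\|\nabla\ov u\|\le(1+Cr)\mathcal{E}(u).$$

For the reverse inequality, let $\rho=\sqrt\delta\,r$. Cut off $v-v(0)$ between the radii $\rho$ and $2\rho$, to get a function $\tilde v$ which is constant on $D_\rho$ and equal to $v$ outside $D_{2\rho}$. By (\ref{decay}) and the Caccioppoli inequality,
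$$\|\nabla(\tilde v-v)\|^p\le C(\rho/r)^{\kappa+p\gamma},\qquad\kappa+p\gamma=b+\gamma>0.$$
Outside $D_\rho$ we have $2f\le(1+C\delta)|x'|^2$. Let $\chi(x')$ be a cutoff which rises from $0$ at $|x'|=r-r^2$ to $1$ at $|x'|=r$. Then $\chi(u-\ov u)$ has gradient at most $C/r$, supported in a set of volume at most $Cr^{n+2}$. The function $\tilde v+\chi(u-\ov u)$ agrees with $u$ where $|x'|=r$. By minimality of $u$,
$$\mathcal{E}(u)\le\mathcal{E}(\tilde v)+Cr^{1/p}\le\|\nabla v\|+C\delta^\beta.$$
Thus $\|\nabla\ov u\|\le\|\nabla v\|+C\delta^\beta$, while $\|\nabla(\ov u+v)/2\|\ge\|\nabla v\|$. Clarkson's inequalities now give $\|\nabla(\ov u-v)\|\le C\delta^\beta$.

Let $0<\lambda<1/4$. On the annulus $\lambda r/2\le|x'|\le3r/4$, both $\ov u$ and $v$ have gradient at most $C/(\lambda r)$. By the Poincar\'e inequality on $D_r\setminus D_{\lambda r/2}$ and interpolation,
$$|u-v|\le C\lambda^{-C}\delta^\beta,\quad\text{for }\lambda r\le|x'|\le r/2.$$
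By Proposition \ref{known}(i) and (\ref{decay}), the same bound holds in $V_{\lambda r}$ with an added term $C\lambda^\gamma$. Now take $\lambda$ to be a small power of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $\sqrt\ve\le r_0\le1/8$ and $r_j=8^{-j}r_0$, for those $j$ with $r_j\ge\sqrt\ve$. Let $v_j$ and $\delta_j$ be given by Lemma \ref{approx} at the scale $r_j$, and put
$$o_j=r_j^{-\gamma}O(2r_j),\qquad M_j=M(v_j,r_j/4).$$
The lemma bounds $v_j-v_{j+1}$ on $D_{r_{j+1}/2}$. Interpolating with the $C^{1,\beta}$ estimates and decreasing $\beta$, we get
\begin{equation}\label{close}
\sup_{D_{r_{j+1}/4}}|v_j-v_{j+1}|+r_j\sup_{D_{r_{j+1}/4}\setminus D_{r_{j+1}/8}}|\nabla(v_j-v_{j+1})|\le C\delta_j^\beta r_j^\gamma o_j.
\end{equation}
Since $2r_{j+1}=r_j/4$, Proposition \ref{key} and Lemma \ref{approx} give
$$M_0\le Co_0,\qquad M_{j+1}\le M_j+C\delta_j^\beta o_j,\qquad o_{j+1}\le CM_j+C\delta_j^\beta o_j.$$
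The coefficient of $M_j$ in the middle inequality is exactly one, and this is why the endpoint exponent is reached. Indeed, we get $o_{j+1}\le Co_0+C\sum_{i\le j}\delta_i^\beta o_i$, and $\sum\delta_i^\beta\le C$. By the discrete Gronwall inequality,
\begin{equation}\label{oj}
o_j\le Co_0,\quad\text{with }C=C(n,p).
\end{equation}

Let $\rho=(\ve+|x'|^2)^{1/2}$. If $x\in V_{1/4}$ and $\rho\le1/8$, take $r_0=1/8$ in (\ref{oj}). Proposition \ref{known} then gives
$$|\nabla u(x)|\le C\rho^{-1}O(2\rho)\le C\rho^{\gamma-1}\|\varphi\|_{L^\infty}.$$
At all other points, (\ref{est}) follows directly from Proposition \ref{known}.
\end{proof}

\section{Proof of Theorem \ref{lower}}\label{slower}

We run the same iteration with a quantity which is monotone in the opposite direction.

\begin{proof}[Proof of Theorem \ref{lower}]
By uniqueness, $u$ is odd in $x_1$. In $\{x_1>0\}$ the function $x_1$ is a subsolution of (\ref{main}), since its derivative along the normal pointing into the balls is $-x_1$. So $u\ge x_1$ there, and $2r\le O(r)\le10$.

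Fix a small $r_*$, to be chosen depending only on $n$ and $p$. As $O(r)$ cannot decay like $r^2$, there is $r_0\in[c(r_*),r_*]$ with
\begin{equation}\label{doub}
O(r_0/4)\ge O(2r_0)/64.
\end{equation}
Use the notation of Section \ref{supper}, keeping only the indices with $r_j\ge\sqrt\ve/r_*$. For small $\ve$ these include $j=0$, and $\sum\delta_j^\beta\le Cr_*^\beta$. Each $v_j$ is odd in $x_1$ and nonnegative for $x_1>0$. Define
$$\underline M(v,r)=\inf\{v(x)/w(x):\ |x|=r,\ x_1>0\}.$$
By comparison with $w$ in the half-ball, $\underline M(v_j,r)$ does not decrease as $r$ decreases. Since $w$ is comparable to $|x|^{\gamma-1}x_1$, it follows from (\ref{close}) and (\ref{oj}) that
$$\underline M(v_{j+1},r_{j+1}/4)\ge\underline M(v_j,r_j/4)-C\delta_j^\beta o_0.$$

For small $r_*$, Lemma \ref{approx} and (\ref{doub}) show that the maximum of $v_0$ on $\partial D_{r_0/4}$ is at least $O(2r_0)/256$. On the other hand $|v_0|\le O(2r_0)$ in $D_{r_0}$. By the gradient estimate, this maximum is attained at distance at least $cr_0$ from $\{x_1=0\}$. The Harnack inequality and the Hopf barrier then give $\underline M(v_0,r_0/4)\ge c\,o_0$, with $c=c(n,p)$.

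Now fix $r_*$ so small that $C\sum\delta_j^\beta\le c/2$. Then $\underline M(v_j,r_j/4)\ge c\,o_0/2$ for all $j$. Apply Lemma \ref{approx} once more, shrinking $r_*$ if necessary. Since $o_0\ge4r_0^{1-\gamma}$, we obtain
$$u(r_j/4,0,\dots,0)\ge c\,r_j^\gamma.$$
For the last index $j$, the radius $r_j$ is comparable to $\sqrt\ve$. As $u(0)=0$, the mean value theorem gives a point of the $x_1$-axis at which $|\nabla u|\ge c\,\ve^{(\gamma-1)/2}$.
\end{proof}

\end{document}
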